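\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[The constant in moment bounds]{The doubly exponential constant in moment bounds is optimal in the unitary model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\finish}{\begin{flushright}Q.E.D.\end{flushright}}

\begin{document}

\begin{abstract}
Harper's bound for the $2k$-th moment of the Riemann zeta function has an implicit constant $e^{e^{O(k)}}$, whereas the conjectured constant is about $e^{-k^2\log k}$. We determine, in the unitary matrix model, the best constant that follows from the Riemann Hypothesis and exact mean values of Dirichlet polynomials of length $T^{\theta}$. For every fixed $\theta>0$, however large, it is $\exp(4^{k/\theta+O(\sqrt k)})$. Adding the GUE hypothesis does not change the answer.

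The main ingredient is a Remez-type inequality for non-negative polynomials in the eigenvalues, with a constant independent of the size of the matrix.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T$ be the unit circle, and let $\PP$ and $\E$ refer to the law of the eigenvalues $(z_1,\dots,z_N)\in\T^N$ of a Haar distributed unitary matrix. Put $\Lambda(w):=\prod_i(1-wz_i)$. The \emph{degree} of a trigonometric polynomial $\sum_\kappa c_\kappa z_1^{\kappa_1}\cdots z_N^{\kappa_N}$ will mean the largest value of $\sum_i|\kappa_i|$ with $c_\kappa\ne0$. Call a probability measure $\mu$ on $\T^N$ \emph{$\theta$-admissible} if it is invariant under permutations and simultaneous rotations of the $z_i$, and
$$ \int P\,d\mu=\E P\qquad\text{for every $P$ of degree at most $2\theta N$}. $$

\begin{thm}
Fix $\theta>0$. If the real number $k$ is large in terms of $\theta$, and $N$ is large in terms of $k$ and $\theta$, then
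$$ \sup_{\mu\ \theta\text{-admissible}}\ \int|\Lambda(1)|^{2k}\,d\mu=\exp\left(4^{k/\theta+O_\theta(\sqrt k)}\right)N^{k^2}. $$
\end{thm}

This answers, within the model, a question about the zeta function. Refining work of Soundararajan~\cite{sound}, Harper~\cite{harper} deduced from the Riemann Hypothesis that
\begin{equation}\label{harperbound}
\int_T^{2T}|\zeta(1/2+it)|^{2k}\,dt\le C_k\,T\log^{k^2}T,\qquad C_k=e^{e^{O(k)}}.
\end{equation}
A proof of the Riemann Hypothesis has recently been announced (see Banks~\cite{banks} for an account), which makes the constant the main remaining defect of \eqref{harperbound}. The conjecture of Keating and Snaith~\cite{ks} predicts $C_k=e^{-(1+o(1))k^2\log k}$, and Harper devotes his last section to this discrepancy. Tingyu Tao~\cite{ttao} obtained $C_k\ll\exp(e^{18.63k})$, and the different proof of Arguin, Bailey and Roberts~\cite{abr} also gives a double exponential. One would like to know whether a more skilful use of the same information could remove it.

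In the usual dictionary $N$ stands for $\log T$, and $\Lambda$ for the zeta function. The Riemann Hypothesis says that the $z_i$ lie on $\T$, and averaging over $t$ gives rotation invariance. The power sum $p_n:=\sum_iz_i^n$ corresponds to a sum over primes of size $e^n$, so $\theta$-admissibility corresponds to knowing, with no error at all, the mean values of Dirichlet polynomials of length $T^\theta$. Harper's proof needs only some $\theta<1/2$. The correlations of zeros found by Rudnick and Sarnak~\cite{rs} correspond to $\theta<1$. Any shifted or twisted even moment of bounded order, with a twist of length $T^{O(1)}$, is covered by some finite $\theta$. Theorem 1 shows that none of this information removes the double exponential.

In fact a single sequence of measures, very close to $\PP$, is extremal for all large $k$ at once.

\begin{thm}
Fix $\theta>0$ and $B\ge2$. There are $\theta$-admissible measures $\mu_N$ such that $|\mu_N(E)-\PP(E)|\le N^{-B}$ for every Borel set $E$, and
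$$ \liminf_{N\to\infty}N^{-k^2}\int|\Lambda(1)|^{2k}\,d\mu_N\ge\exp\left(4^{k/\theta-O_\theta(\sqrt k)}\right)\qquad\text{for all }k\ge k_0(\theta,B). $$
\end{thm}

Thus $\mu_N$ obeys every distributional limit theorem that Haar measure does, including convergence to the sine process. We shall see in \S6 that it can also be made to satisfy the Keating--Snaith asymptotic for all real $k$ up to any prescribed bound. In \S5 we show that the shape $e^{-cV\log V}$ of Soundararajan's estimate for very large values is optimal in the same sense, and we find the best $c$.

These are theorems about the model. They give no new bound for $\zeta(s)$, and we have not been able to prove the conjectured size of $C_k$. Nor do they cast doubt on that conjecture: they show what a proof of it cannot be confined to.

\vspace{12pt}
The closest earlier results that we know concern the Alternative Hypothesis. Lagarias and Rodgers~\cite{lr1,lr2}, and independently Terence Tao~\cite{tao}, constructed lattice-supported processes with the known correlations of zeta zeros. Their examples do not bear on our question, since Tao's ensemble has the same moments of $|\Lambda(1)|^2$ as Haar measure, to any fixed integer order, once $N$ is large (see Rodgers and Vallabhaneni~\cite{rv}). The duality between moment matching and polynomial majorants that we use is standard in the study of limited independence, as in Benjamini, Gurel-Gurevich and Peled~\cite{bgp}. Our upper bound is Harper's argument with its parameters optimised, combined with the extremal majorant of Carneiro and Vaaler~\cite{cv}; Chandee and Soundararajan~\cite{cs} used such majorants to bound $\zeta(1/2+it)$ pointwise. The new part of the paper is the lower bound.

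\vspace{12pt}
The size of the answer can be guessed as follows. The polynomial $(1+w^{N/L})^L$ has its zeros on $\T$ and equals $2^L$ at $w=1$, yet its power sums vanish for $0<n<N/L$. Suppose that $\Lambda$ imitates it near one point. This shows up as a deviation of size about $L$ in a linear statistic with frequencies near $N/L$. We know only $2\theta L$ moments of that statistic, and they bound the probability of the deviation by about $L^{-\theta L}$. The quantity $4^{kL}L^{-\theta L}$ is largest when $L\asymp4^{k/\theta}$, and is then doubly exponential in $k$.

There are two obstacles to realising this.
\begin{enumerate}
\item We must insert such configurations without changing the mean of \emph{any} polynomial of degree $2\theta N$. By duality, this requires a bound for the mean of an arbitrary non-negative polynomial over the new configurations, in terms of its Haar mean. These polynomials may contain the low frequency $p_n$ to very high powers, and comparing $L^1$ with $L^2$ norms would lose a factor depending on $N$.
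\item A defect at one point of the circle has only about a $1/N$ chance of being seen after a random rotation. It must therefore be placed where $|\Lambda|$ is already large because of the low frequencies, and that place must be located by polynomials of small degree.
\end{enumerate}
For the first, we tilt Haar measure by weights $\prod_i|Q(z_i)|^{-2}$. The tilted mean of a polynomial is \emph{exactly} a polynomial in the coefficients of $Q$, and its degree is bounded independently of $N$ when $Q$ has no low frequencies. This reduces the problem to extrapolation in two real variables. For the second, we use polynomials that behave well on a certain good set, and show that no non-negative polynomial of degree $O(N)$ has much mass outside that set.

\section{Some tools}

Write $\Tr g:=\sum_ig(z_i)$ and $e(t):=e^{2\pi it}$. For functions $g=\sum_{n\ge1}g_nz^n$ and $h=\sum_{n\ge1}h_nz^n$, holomorphic near the closed unit disc, set
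$$ X(g):=2\Re\Tr g,\qquad\langle g,h\rangle:=\Re\sum_{n\ge1}ng_n\overline{h_n},\qquad\|g\|^2:=\langle g,g\rangle=\frac1\pi\int_{|z|<1}|g'|^2. $$
Let $\mathcal Q$ be the set of polynomials $Q=1+b_1z+\dots+b_Nz^N$ with no zeros in the closed unit disc.

\begin{prop}[Szeg\H{o}]
We have $\E e^{X(g)}\le e^{\|g\|^2}$, with equality if $g=-\log Q$ for some $Q\in\mathcal Q$.
\end{prop}

This is classical; see Simon~\cite[Chapters 1, 2 and 6]{simon}. By Heine's identity the left hand side is the Toeplitz determinant $D_N$ of the weight $e^{2\Re g}$. The ratio $D_{n+1}/D_n$ is the least squared norm of a monic polynomial of degree $n$, which is at least $1$ by Jensen's inequality. It equals $1$ for the weight $|Q|^{-2}$ when $n\ge N$, as $z^n\overline{Q(z)}$ shows. Finally $D_n\to e^{\|g\|^2}$ by the strong Szeg\H{o} theorem.

Hence, for $Q\in\mathcal Q$, the function
$$ K_Q:=\exp\left(-X(\log Q)-\|\log Q\|^2\right) $$
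is a probability density with respect to $\PP$. We write $\PP_Q$ and $\E_Q$ for the corresponding law and mean. Proposition 1 gives $\E_Qe^{X(h)}\le\exp(-2\langle\log Q,h\rangle+\|h\|^2)$. Applying this to real multiples of $h$, we obtain
\begin{equation}\label{conc}
\PP_Q\left(|\Re\Tr h+\langle\log Q,h\rangle|\ge t\right)\le2e^{-t^2/\|h\|^2}\qquad(t>0).
\end{equation}

The next result supplies the exact polynomial structure.

\begin{prop}
Give $b_l$ and $\overline{b_l}$ the weight $\min\{l,N+1-l\}$. If $P$ has degree at most $D$, then $\E_QP$ agrees on $\mathcal Q$ with a polynomial in the $b_l$ and $\overline{b_l}$ of weighted degree at most $D$.
\end{prop}

To prove it, work in $L^2(\T,|Q|^{-2})$. For $n\in\Z$, let $\sum_{0\le j<N}c_{n,j}z^j$ be the orthogonal projection of $z^n$ onto the span of $1,z,\dots,z^{N-1}$. Then $c_{n,j}=\mathbf 1_{n=j}$ for $0\le n<N$. Since $1/Q$ is holomorphic in the disc, $z^n\overline Q$ is orthogonal to that span when $n\ge N$, and $z^nQ$ is orthogonal to it when $n<0$. Therefore
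$$ c_{n,j}=-\sum_{l=1}^N\overline{b_l}\,c_{n-l,j}\quad(n\ge N),\qquad c_{n,j}=-\sum_{l=1}^Nb_l\,c_{n+l,j}\quad(n<0). $$
Put $\phi(n):=\min\{n,N-1-n\}$. For $n\ge N$ we have
$$ \phi(n-l)-\phi(n)=\min\{2n-N+1-l,\ l\}\ge\min\{N+1-l,\ l\}, $$
and by symmetry the same bound holds for $\phi(n+l)-\phi(n)$ when $n<0$. By induction, each $c_{n,j}$ is either zero or a polynomial of weighted degree at most $\phi(j)-\phi(n)$.

The density of $\PP$ is $|\det(z_i^j)|^2/N!$, where $1\le i\le N$ and $0\le j<N$. Expanding one of the two determinants, and cancelling the Gram determinant $D_N$, gives
$$ \E_Q\,z_1^{\kappa_1}\cdots z_N^{\kappa_N}=\frac1{N!}\sum_\sigma\operatorname{sgn}(\sigma)\det\left(c_{\sigma(i)+\kappa_i,\,j}\right)_{i,j}, $$
where $\sigma$ runs over the bijections $\{1,\dots,N\}\to\{0,\dots,N-1\}$. Each determinant has weighted degree at most $\sum_i(\phi(\sigma(i))-\phi(\sigma(i)+\kappa_i))\le\sum_i|\kappa_i|$. This proves Proposition 2.

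We shall combine it with Chebyshev's inequality: if $G$ is a real polynomial of degree at most $d$, then
\begin{equation}\label{cheb}
|G(x)|\le(2|x|/\delta)^d\max_{[-\delta,\delta]}|G|\qquad(|x|\ge\delta>0).
\end{equation}

Call a function on $\T^N$ \emph{invariant} if it is unchanged by permutations and simultaneous rotations.

\begin{prop}
Let $\nu$ be a finite positive measure on $\T^N$, and let $\omega:\T^N\to[0,1]$ be measurable. Suppose that $\int P\,d\nu\le\E[P\omega]$ for every $P\ge0$ of degree at most $2\theta N$. Then there is a $\theta$-admissible $\mu$ such that $|\mu(E)-\PP(E)|\le\E\omega$ for all Borel sets $E$, and $\int\Phi\,d\mu\ge\int\Phi\,d\nu$ for all invariant Borel functions $\Phi\ge0$.
\end{prop}

Indeed, $P\mapsto\E[P\omega]-\int P\,d\nu$ is a positive functional on the real trigonometric polynomials of degree at most $2\theta N$, a space containing the constants. By the Hahn--Banach and Riesz theorems it is represented by a positive measure $\nu'$. Now take $\mu$ to be the average of $(1-\omega)\PP+\nu+\nu'$ over permutations and rotations.

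Our last tool is needed only for the upper bound.

\begin{prop}[{Carneiro and Vaaler~\cite[Theorem 1.5]{cv}}]
For each integer $M\ge0$ there are real numbers $a_{n,M}$, with $|a_{n,M}|\le1/n$, such that
$$ \log|1-z|\le\frac{\log2}{M+1}+\Re\sum_{1\le n\le M}a_{n,M}z^n\qquad(z\in\T). $$
\end{prop}

\section{Outline of the proofs of Theorems 1 and 2}

From now on $\theta$ is fixed, and implicit constants may depend on it. Here we state four lemmas and derive the theorems from them, leaving their proofs to \S4.

For a positive integer $m$, an \emph{$m$-block} is a polynomial $q=\sum_{m\le n<2m}q_nz^n$ with all $|q_n|\le1/m$. It satisfies $|q|\le1$ on the closed disc, and $\|q\|^2\le2$. The first lemma limits how far a polynomial weight can move such a statistic.

\begin{lem}
Let $A\ge1$, and let $P\ge0$ have degree at most $AN$. Let $q$ be an $m$-block with $R:=N/m\ge16$. Then for $0\le t\le\sqrt R/16$,
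$$ \E\left[Pe^{t|\Tr q|}\right]\le\exp\left(O_A(t\sqrt R\log R)\right)\E P. $$
\end{lem}

In the next two lemmas $L$ is a large integer, and
$$ \eps:=(\log L)^{-1/2},\qquad\rho:=1-1/N. $$

\begin{lem}
Suppose that $L$ is large in terms of $\theta$, and $L\le N/\log N$. There is $Q\in\mathcal Q$, with non-negative coefficients and degree at most $(1-2\eps)N$, such that $\log Q$ contains no powers $z^n$ with $n<N/L$, and
$$ \log Q(\rho)\ge L\log2-O(\eps L). $$
Moreover, every $P\ge0$ of degree at most $(2\theta+\eps)N$ satisfies
$$ \E_QP\le\Gamma_L\,\E P,\qquad\text{where}\quad\Gamma_L=\exp\left(\theta L\log L+O(L\sqrt{\log L})\right) $$
depends only on $L$ and $\theta$.
\end{lem}

For this $Q$ and for $x\in\Z/N\Z$, put $Q_x(z):=Q(e(x/N)z)$. By rotation invariance, the last inequality holds for each $Q_x$ too.

\begin{lem}
Fix $B\ge2$. Suppose that $L$ is large in terms of $\theta$ and $B$, and $N\ge2^L$. There are trigonometric polynomials $W_x\ge0$ of degree at most $\eps N$, for $x\in\Z/N\Z$, and a measurable $\omega_L:\T^N\to[0,1]$ with $\E\omega_L\le N^{-B}$, with the following properties.
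\begin{enumerate}
\item[(a)] If $P\ge0$ has degree at most $2\theta N$, then $\sum_x\E[PW_x]\le6\cdot2^L\,\E[P\omega_L]$.
\item[(b)] If $1000B\le k\le\log^2L$, then for every $x$,
$$ \E_{Q_x}\left[W_x\,|\Lambda(\rho e(x/N))|^{2k}\right]\ge e^{-L}Q(\rho)^{2k}N^{k^2}. $$
\end{enumerate}
\end{lem}

\begin{lem}
If $k$ is large in terms of $\theta$, then for every $N\ge1$ and every $\theta$-admissible $\mu$,
$$ \int|\Lambda(1)|^{2k}\,d\mu\le\exp\left(4^{k/\theta+O(\sqrt k)}\right)N^{k^2}. $$
\end{lem}

Theorem 1 follows from Lemma 4 and the case $B=2$ of Theorem 2, so it is enough to prove Theorem 2. Let $L_0$ be large in terms of $\theta$ and $B$. For each $L\ge L_0$ with $2^L\le N$, use the objects of Lemmas 2 and 3 to define
$$ d\nu_L:=\frac1{6\cdot2^L\Gamma_L}\sum_xW_xK_{Q_x}\,d\PP. $$
Let $P\ge0$ have degree at most $2\theta N$. Applying Lemma 2 to each $PW_x$, and then Lemma 3(a), gives $\int P\,d\nu_L\le\E[P\omega_L]$. Thus Proposition 3 applies with
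$$ \nu:=\sum_L2^{-L}\nu_L,\qquad\omega:=\sum_L2^{-L}\omega_L. $$
It yields a $\theta$-admissible $\mu_N$ with $|\mu_N(E)-\PP(E)|\le N^{-B}$.

Next take $\Phi:=\int_0^1|\Lambda(e(t))|^{2k}dt$. This function is invariant, and its $\mu_N$-mean is that of $|\Lambda(1)|^{2k}$. By subharmonicity, $\Phi\ge|\Lambda(w)|^{2k}/(2N)$ whenever $|w|=\rho$. There are $N$ values of $x$, so Lemma 3(b) gives
$$ \int|\Lambda(1)|^{2k}\,d\mu_N\ge2^{-L}\int\Phi\,d\nu_L\ge\frac{Q(\rho)^{2k}}{12(4e)^L\,\Gamma_L}N^{k^2}. $$
If $k$ is large and $k/\theta\le\log L\le2k/\theta$, then Lemma 3(b) is indeed applicable, and the right hand side is at least
$$ \exp\left(L\left(k\log4-\theta\log L-O(\sqrt k)\right)\right)N^{k^2}. $$
Choose $L=\lfloor4^{k/\theta}e^{-C\sqrt k}\rfloor$, with $C$ large in terms of $\theta$. For $k\ge k_0(\theta,B)$ this lies in the required range, and the bound is at least $e^LN^{k^2}$ for all $N\ge2^L$. This proves Theorem 2.
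\finish

\section{Proofs of the Lemmas}

\subsection{Proof of Lemma 1}
We may assume that $\E P=1$. Put $r:=\lfloor R/4\rfloor\ge R/8$, and for complex $|s|\le1/2$ define
$$ Q_s:=(1+sq)^r,\qquad G(s):=\E_{Q_s}P\ge0,\qquad H(s):=-X(\log Q_s). $$
Here $Q_s\in\mathcal Q$ has degree at most $N/2$, and its coefficient $b_l$ is a polynomial in $s$ of degree at most $l/m$. By Proposition 2, the restriction of $G$ to any line through $0$ is a polynomial of degree at most $AR$.

Let $e^\beta$ be the maximum of $G$ on $|s|\le1/2$, so $\beta\ge0$. The integral formula for the norm gives $\|\log Q_s\|\le2r|s|\|q\|\le R|s|$, and hence
\begin{equation}\label{GH}
G(s)\le\E\left[Pe^{H(s)}\right]=G(s)e^{\|\log Q_s\|^2}\le e^{\beta+R^2|s|^2}.
\end{equation}

We shall bound $\beta$ in terms of itself. For each point of $\T^N$, the function $H(s)$ is harmonic in $|s|<1$ and vanishes at $0$. If $|s|\le1/R$, the Poisson kernel at $s$ for the disc of radius $1/2$ is at least $1-4/R$ times the uniform density. Subtracting this uniform part, we find that $H(s)=(4/R)\int H\,d\pi_s$ for a probability measure $\pi_s$ on the circle of radius $1/2$, depending only on $s$ and $R$. Jensen's inequality and \eqref{GH} now give
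$$ G(s)\le\left(\int\E\left[Pe^{H(s')}\right]d\pi_s(s')\right)^{4/R}\le e^{\beta/4+4R}\qquad(|s|\le1/R). $$
By \eqref{cheb} it follows that $\beta\le\beta/4+4R+AR\log R$. Therefore $\beta\ll_AR\log R$.

Finally put $s_1:=R^{-1/2}$. We have $\int_0^1H(s_1e(y))e(-y)\,dy=-rs_1\Tr q$, and $H$ has mean zero on this circle. So
$$ \frac{\sqrt R}{16}|\Tr q|\le\frac{rs_1}2|\Tr q|\le\int_0^1\max\{H(s_1e(y)),0\}\,dy. $$
By Jensen's inequality and \eqref{GH}, $\E[P\exp(\sqrt R|\Tr q|/16)]\le1+e^{\beta+R}$. This is the lemma for the largest value of $t$, and H\"older's inequality gives the rest.
\finish

\subsection{Proof of Lemma 2}
Set $m:=\lceil N/L\rceil$, $m':=\lceil\eps m\rceil$ and $r:=\lfloor(1-4\eps)L\rfloor$, and define
$$ q:=\frac{1-\eps}{m'}\sum_{m\le n<m+m'}z^n,\qquad Q:=(1+q)^r. $$
Since $L\le N/\log N$ we have $m\le(1+\eps)N/L$. Also $\deg q\le(1+\eps)m$, so $\deg Q\le(1-2\eps)N$. As $|q|\le1-\eps$ on the closed disc, $Q\in\mathcal Q$. Clearly $\log Q$ contains only powers $z^n$ with $n\ge m$. Finally $q(\rho)\ge(1-\eps)(1-2m/N)\ge1-2\eps$, which gives the bound for $\log Q(\rho)$.

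For the main inequality, assume that $\E P=1$. We connect $Q$ to $1$ through the real two-parameter family
$$ Q_{s,u}:=\sum_{0\le j\le r/2}\binom rj(sq)^j+u\sum_{r/2<j\le r}\binom rjq^j,\qquad Q_{1,1}=Q. $$
A term of the first sum contributes only to coefficients $b_l$ with $jm\le l\le N/2$, whose weight is at least $jm$. A term of the second contributes only when $N/4\le l\le(1-2\eps)N$, and then the weight is at least $\eps N$. By Proposition 2 there is thus a polynomial $G(s,u)$, equal to $\E_{Q_{s,u}}P$ whenever $Q_{s,u}\in\mathcal Q$, with
\begin{equation}\label{degs}
\deg_sG\le(2\theta+\eps)L,\qquad\deg_uG\ll1/\eps.
\end{equation}

Suppose now that $|s|\le s_0:=L^{-1/2}(\log L)^{-2}$ and $|u|\le8^{-L}$. On the closed disc,
$$ |Q_{s,u}-(1+sq)^r|\le2^L(s_0^{r/2}+8^{-L})|q|^2\le2\cdot4^{-L}|q|^2,\qquad|1+sq|^r\ge2^{-L}. $$
Hence $Q_{s,u}\in\mathcal Q$, and $\log|Q_{s,u}|=rs\Re q+O(Ls_0^2|q|^2)$. Since $Ls_0^2=\eps^8$, we obtain
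\begin{equation}\label{Kbound}
K_{Q_{s,u}}\le\exp\left(2Ls_0|\Tr q|+\frac\eps8\Tr|q|^2\right).
\end{equation}

We treat the two terms separately. The polynomial $\eps q$ is an $m$-block, and $L/2\le N/m\le L$. Lemma 1, with $t=4Ls_0/\eps=4\sqrt L(\log L)^{-3/2}$, gives
$$ \E\left[Pe^{4Ls_0|\Tr q|}\right]\le e^{O(L)}. $$
On $\T$, the Fourier coefficients of $\eps|q|^2$ lie in $[0,1/m]$ and vanish for $|n|\ge m$. Splitting them dyadically, we find $2^j$-blocks $q_j$ such that
$$ \frac\eps4\Tr|q|^2\le\frac L4+\sum_{2^j<m}\frac{2^j}{2m}|\Tr q_j|. $$
The weights $2^j/(2m)$ have sum at most $1$. H\"older's inequality and Lemma 1 with $t=1$ therefore give
$$ \log\E\left[Pe^{(\eps/4)\Tr|q|^2}\right]\ll L+\sum_{2^j<m}\frac{2^j}m\sqrt{\frac N{2^j}}\log\frac N{2^j}\ll L. $$
By \eqref{Kbound} and the Cauchy--Schwarz inequality, $0\le G(s,u)\le e^{O(L)}$ throughout our rectangle. Applying \eqref{cheb} in each variable, with the degrees \eqref{degs}, we conclude that
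$$ \E_QP=G(1,1)\le e^{O(L)}(2/s_0)^{(2\theta+\eps)L}(2\cdot8^L)^{O(1/\eps)}\le\exp\left(\theta L\log L+O(L\sqrt{\log L})\right). $$
\finish

\subsection{Proof of Lemma 3}
Throughout, $R$ runs over the powers of two in $[2^L,N]$, and $d(x,y)$ is the usual distance on $\Z/N\Z$.

\emph{The construction.} Let $I_R$ be the set of integers in $(N/R^{0.99},N/R^{0.98}]$, and put
$$ v_{R,y}:=-\sum_{n\in I_R}\frac{e(ny/N)}nz^n,\qquad Y_R(y):=\Re\Tr v_{R,y}. $$
Thus $Y_R(y)$ is a piece of the Fourier series of $\log|\Lambda(e(y/N))|$, and
$$ \|v_{R,y}\|^2=\sum_{n\in I_R}\frac1n=\frac{\log R}{100}+O(1)\le\frac{\log R}{50}. $$
Choose a maximal $R^{0.97}$-separated set $\mathcal Y_R\subseteq\Z/N\Z$. For each $x$ choose $x_R\in\mathcal Y_R$ with $d(x,x_R)\le R^{0.97}$, and let
$$ \mathcal Y_R(x):=\{y\in\mathcal Y_R:R/2\le d(x,y)\le3R\}. $$
This set has $O(R^{0.03})$ elements.

Write $\tau_R:=B\log R$. There are real polynomials $f_R,g_R$ of degree at most $R^{0.7}$ which, on the interval $|t|\le R^{0.6}$, take values in $[0,1]$ and satisfy
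\begin{align*}
f_R(t)&\le R^{-B}\quad(t\le2\tau_R),& f_R(t)&\ge1-R^{-B}\quad(t\ge3\tau_R),\\
g_R(t)&\ge1-R^{-B}\quad(t\le\tau_R),& g_R(t)&\le R^{-B}\quad(t\ge2\tau_R).
\end{align*}
To obtain them, take smooth steps between the levels $R^{-B}/2$ and $1-R^{-B}/2$, with $j$-th derivatives $O_j(1)$. By Jackson's theorem~\cite[Chapter 7]{dl}, these can be approximated on the interval, by polynomials of the stated degree, to within $O_j(R^{-j/10})$ for any fixed $j$. Now define
$$ V_x:=\prod_R\Big(f_R(Y_R(x_R))\prod_{y\in\mathcal Y_R(x)}g_R(Y_R(y))\Big),\qquad W_x:=V_x^2. $$
The degree of $W_x$ is $\ll\sum_RR^{0.03+0.7-0.98}N\ll2^{-L/4}N$, so is at most $\eps N$.

\emph{Proof of} (a). Let $\mathcal G_x$ be the event that $|Y_R(y)|\le R^{0.6}$ for every $R$ and every $y\in\mathcal Y_R(x)\cup\{x_R\}$. Each $v_{R,y}$ is a sum of $O(\log R)$ $m$-blocks with $R^{0.98}\le N/m\le2R^{0.99}$. Apply Lemma 1 with $t=1$ to the non-negative polynomial $PW_x$. By Jensen's inequality,
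$$ \E\left[PW_x|Y_R(y)|\right]\ll R^{1/2}\,\E[PW_x]. $$
Markov's inequality and a union bound show that the complement of $\mathcal G_x$ carries a proportion $\ll\sum_RR^{-0.07}$ of $\E[PW_x]$. Hence
\begin{equation}\label{good}
\E[PW_x]\le2\,\E[PW_x\mathbf 1_{\mathcal G_x}].
\end{equation}
In particular, we need no information on the size of $f_R$ and $g_R$ outside $|t|\le R^{0.6}$.

Fix a point of $\T^N$, and let $S$ be the set of $x$ for which it lies in $\mathcal G_x$. For $x\in S$, every factor of $V_x$ is in $[0,1]$. If $x,x'\in S$ and $R\le d(x,x')<2R$, then $x'_R\in\mathcal Y_R(x)$, and so
$$ V_xV_{x'}\le g_R(Y_R(x'_R))\,f_R(Y_R(x'_R))\le R^{-B}. $$
If $S$ is non-empty, take $x\in S$ with $V_x$ maximal. Then
$$ \sum_{x'\in S}W_{x'}\le\sum_{x'\in S}V_xV_{x'}\le2\cdot2^L+\sum_R2R^{1-B}\le3\cdot2^L. $$
Thus $\omega_L:=(3\cdot2^L)^{-1}\sum_xW_x\mathbf 1_{\mathcal G_x}$ takes values in $[0,1]$, and (a) follows on summing \eqref{good} over $x$.

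To bound $\E\omega_L$, use the largest $R$, which exceeds $N/2$. On $\mathcal G_x$ we have $W_x\le1$, and $W_x\le R^{-2B}$ unless $Y_R(x_R)>2\tau_R$. By \eqref{conc} with $Q=1$, the latter event has probability at most $2R^{-200B^2}$. So $\E\omega_L\le2N(N/2)^{-2B}\le N^{-B}$.

\emph{Proof of} (b). Rotating the $z_i$ and translating the sets $\mathcal Y_R$, we may suppose that $x=0$. Put $\lambda:=-\log(1-\rho z)$, so that $|\Lambda(\rho)|^{2k}=e^{-kX(\lambda)}$. We first imitate this weight by an element of $\mathcal Q$.

Let $M:=\lfloor N/L\rfloor$. For $j\ge1$ put $u_j:=\sum_{2^{-j}M<n\le2^{1-j}M}z^n/n$ and $r_j:=\lceil2k\rceil j^2$, and define the finite product
$$ F:=\prod_{j\ge1}(1+ku_j/r_j)^{r_j}. $$
We have $\|u_j\|\le1$, and $|u_j|\le1$ on the closed disc. Also $\deg F\ll kN/L$, so $\deg F\le\eps N$ and $QF\in\mathcal Q$. The integral formula for the norm gives
\begin{equation}\label{logF}
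\Big\|\log F-k\sum_{n\le M}\frac{z^n}n\Big\|\le\sum_{j\ge1}\frac{2k^2}{r_j}\le2k.
\end{equation}
Consequently $\eta:=\log F-k\lambda$ satisfies $\|\eta\|^2\ll k^2\log L\le\log^5L$. From the definitions,
$$ |\Lambda(\rho)|^{2k}K_Q=K_{QF}\exp\left(X(\eta)+2\langle\log Q,\log F\rangle+\|\log F\|^2\right). $$
By \eqref{conc}, we have $X(\eta)\ge-2\langle\log QF,\eta\rangle-4\|\eta\|$ with $\PP_{QF}$-probability at least $0.9$. On this event the exponent above is at least
\begin{equation}\label{exponent}
2k\langle\log Q,\lambda\rangle+k^2\|\lambda\|^2-\|\eta\|^2-4\|\eta\|\ge2k\log Q(\rho)+k^2\log N-O(\log^5L),
\end{equation}
because $\langle\log Q,\lambda\rangle=\log Q(\rho)$ and $\|\lambda\|^2=-\log(1-\rho^2)\ge\log(N/2)$.

It remains to check that $W_x$ is usually near $1$ under $\PP_{QF}$. All $n\in I_R$ are less than $M$, so $v_{R,y}$ is orthogonal to $\log Q$. By \eqref{logF}, the value about which $Y_R(y)$ concentrates in \eqref{conc} is
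$$ -\langle\log QF,v_{R,y}\rangle=k\sum_{n\in I_R}\frac{\cos(2\pi ny/N)}n+O(k\sqrt{\log R}). $$
The error is $o(\log R)$ as $L\to\infty$, since $k\le\log^2L$ and $R\ge2^L$. If $y=x_R$ then $n\,d(0,y)/N\le R^{-0.01}$, so the sum is at least $(\log R)/200$. As $k\ge1000B$, the value then lies in $[4\tau_R,R^{1/2}]$. If $y\in\mathcal Y_R(x)$ then the sum is $O(R^{-0.01})$ by partial summation, and the value has modulus at most $\tau_R/2$.

By \eqref{conc}, each $Y_R(y)$ is within $\tau_R/2$ of this value, except with probability at most $2R^{-12}$. So, with $\PP_{QF}$-probability at least $0.9$, every factor of $V_x$ at every scale $R$ is at least $1-R^{-B}$, and then $W_x\ge1/2$. Together with \eqref{exponent}, this gives
$$ \E_Q\left[W_x|\Lambda(\rho)|^{2k}\right]\ge0.4\,e^{-O(\log^5L)}Q(\rho)^{2k}N^{k^2}, $$
which implies (b).
\finish

\subsection{Proof of Lemma 4}
We follow Harper's scheme~\cite{harper} to construct a polynomial majorant. Put $\delta:=k^{-1/2}$, and for a large $C=C(\theta)$ let
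$$ R_j:=4^{k/\theta}e^{C\sqrt k+\delta j}\qquad(j\ge0). $$
Let $J$ be the number of $j$ with $R_j\le N$. With the coefficients of Proposition 4, define for $0\le l\le j<J$
$$ G_{j,l}:=\Re\sum_{N/R_{j+1}<n\le N/R_j}a_{n,\lfloor N/R_l\rfloor}\,p_n,\qquad\sigma_j:=\sum_{N/R_{j+1}<n\le N/R_j}\frac1n. $$
Then $\sigma_j\le1$ and $\sum_j\sigma_j\le\log N$. Propositions 4 and 1 give, respectively,
\begin{equation}\label{major}
\log|\Lambda(1)|\le R_l\log2+\sum_{l\le j<J}G_{j,l}\qquad(0\le l\le J)
\end{equation}
and, for any real $t_j$ and any $l_j\le j$,
\begin{equation}\label{gauss}
\E\exp\Big(\sum_jt_jG_{j,l_j}\Big)\le\exp\Big(\frac14\sum_jt_j^2\sigma_j\Big).
\end{equation}

Let $d_j:=\lceil10kR_j^{1-\delta}\rceil$ and $E_j(y):=\sum_{i\le d_j}y^i/i!$. For real $y$,
\begin{equation}\label{taylor}
|E_j(y)-e^y|\le e^{3|y|-d_j},
\end{equation}
and for large $k$ we have $\sum_je^{9k^2-d_j/2}\le1/100$. Put $\Delta_0:=1$, and for $1\le l\le J$ put
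$$ \Delta_l:=\sum_{0\le i<l}\left(G_{l-1,i}/R_{l-1}^{1-\delta}\right)^{2n_l},\qquad n_l:=\lfloor(1-\delta)\theta R_{l-1}\rfloor. $$
We claim that everywhere on $\T^N$,
\begin{equation}\label{pointwise}
|\Lambda(1)|^{2k}\le2\sum_{l=0}^J4^{kR_l}\Delta_l\prod_{l\le j<J}E_j(kG_{j,l})^2.
\end{equation}
To see this, call $j$ bad if $|G_{j,i}|>R_j^{1-\delta}$ for some $i\le j$. Let $l-1$ be the largest bad index, or take $l=0$ if there is none. Then $\Delta_l\ge1$. For $j\ge l$ we have $|kG_{j,l}|\le d_j/10$, so $E_j(kG_{j,l})\ge(1-e^{-d_j/2})e^{kG_{j,l}}$ by \eqref{taylor}. The claim now follows from \eqref{major}.

The right hand side of \eqref{pointwise} has degree at most
$$ 2(1-\delta)\theta N+\sum_j\frac{2d_jN}{R_j}\le2(1-\delta)\theta N+O\left(k^24^{-\sqrt k/\theta}N\right)\le2\theta N. $$
Its $\mu$-mean therefore equals its Haar mean, which we bound by majorising each factor by a positive combination of exponentials. By \eqref{taylor}, $E_j(ky)^2$ is at most $e^{2ky}$ plus a positive combination of terms $e^{ty}$, with $|t|\le6k$ and total coefficient at most $8e^{-d_j}$. Also
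$$ y^{2n}\le(4n/e^2)^n\left(e^{\sqrt ny}+e^{-\sqrt ny}\right). $$
The factors in each term of \eqref{pointwise} involve distinct indices $j$, so we may expand and apply \eqref{gauss}. The product over $j$ contributes at most
$$ \prod_j\left(e^{k^2\sigma_j}+8e^{9k^2-d_j}\right)\le2N^{k^2}, $$
and a power $G_{l-1,i}^{2n}$ contributes at most $2n^n$. The term $l=0$ thus has mean $\ll4^{kR_0}N^{k^2}$, and a term $l\ge1$ has mean
$$ \ll l\,4^{kR_l}\left(\theta R_{l-1}^{2\delta-1}\right)^{n_l}N^{k^2}\le\exp\Big(R_l\big(k\log4-\theta(1-O(\delta))\log R_l\big)\Big)N^{k^2}. $$
If $C$ is large this is at most $e^{-R_l}N^{k^2}$. The total is $\ll4^{kR_0}N^{k^2}$, which has the required size.
\finish

\section{Large values}

Soundararajan~\cite{sound} showed, on the Riemann Hypothesis, that the proportion of $t\in[T,2T]$ with $\log|\zeta(1/2+it)|\ge V$ obeys a bound of Gaussian type until $V$ reaches about $\log\log T\log\log\log T$. Beyond that point his bound has the weaker shape $e^{-cV\log V}$. In the model this change is unavoidable.

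\begin{thm}
Fix $\theta>0$. Let $N\to\infty$, with $V/(\log N\log\log N)\to\infty$ and $V\le N/(2\log N)$. Then
$$ \sup_{\mu\ \theta\text{-admissible}}\mu\left(\log|\Lambda(1)|\ge V\right)=\exp\left(-\left(\frac\theta{\log2}+o(1)\right)V\log V\right). $$
\end{thm}

For the upper bound, apply Lemma 4 with $k=\theta\log V/\log4-C\sqrt{\log V}$, where $C$ is large in terms of $\theta$. Markov's inequality bounds the probability by $\exp(-2kV+V+k^2\log N)$, and $k^2\log N=o(V\log V)$ in our range.

For the lower bound, apply Lemma 2 with $L=\lceil(V/\log2)(1+C/\sqrt{\log V})\rceil\le N/\log N$. If $C$ is large then $\log Q(\rho)\ge V+V/\sqrt{\log V}$. Proposition 3 applies with $\nu=\PP_Q/\Gamma_L$ and $\omega=1$; let $\mu$ be the resulting measure.

Since $\|\log(1-\rho z)\|^2\le\log N$, the bound \eqref{conc} shows that $\log|\Lambda(\rho)|\ge V+1$ with $\PP_Q$-probability at least $1/2$. On this event, the maximum principle and Bernstein's inequality give $\log|\Lambda|\ge V$ on an arc of $\T$ of length $1/N$. Take the invariant function $\Phi$ to be the proportion of $\T$ on which $\log|\Lambda|\ge V$. Then
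$$ \mu\left(\log|\Lambda(1)|\ge V\right)=\int\Phi\,d\mu\ge\frac1{4\pi N\Gamma_L}, $$
and the theorem follows.
\finish

\section{Remarks on the hypotheses}

The measures of Theorem 2 can be made to have the conjectured real moments up to any fixed order. Let $K$ be a positive integer, and take $\theta\ge K$ and $B>4K^2$. The polynomial $|\Lambda(1)|^{4K}$ has degree $2KN$, so it has the same mean under $\mu_N$ as under $\PP$, and this mean is $\ll_KN^{4K^2}$ by~\cite{ks}. By the Cauchy--Schwarz inequality,
$$ \left|\int|\Lambda(1)|^{2k}\,d\mu_N-\E|\Lambda(1)|^{2k}\right|\ll_KN^{2K^2-B/2}=o(1)\qquad(0\le k\le K). $$
So in the model, the Riemann Hypothesis, the GUE hypothesis, all correlations of bounded Fourier support and the Keating--Snaith conjecture for $0\le k\le K$ are jointly consistent with doubly exponential constants.

Theorem 2 also has a direct meaning for proofs by majorisation. Suppose that $P$ has degree at most $2\theta N$, and that $P\ge\int_0^1|\Lambda(e(t))|^{2k}dt$ on $\T^N$. Integrating against $\mu_N$ shows that, for large $k$ and then large $N$,
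$$ \E P\ge\exp\left(4^{k/\theta-O(\sqrt k)}\right)N^{k^2}. $$
No choice of splitting, truncation or majorant can therefore improve on \eqref{pointwise}, except in the term $O(\sqrt k)$.

Harper observed that Gaussian behaviour of the exponential moments of prime sums of length $T^{2/k}$ would give a constant $e^{-k^2\log k+O(k^2)}$. Our results show that the analogue of this behaviour cannot be deduced from mean values of any fixed polynomial length. They leave open arguments in which $\theta$ grows with $k$, and arguments using arithmetic information that the model does not record.

\end{document}
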